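\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathbb{L}^{p}}
\newcommand{\SH}{\mathbb{S}^{p}\times\mathbb{H}^{p}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Backward stochastic differential equations with time delayed generators -- the exact condition for solvability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Delong and Imkeller proved that a scalar backward stochastic
differential equation with a time delayed Lipschitz generator is uniquely
solvable if the horizon or the Lipschitz constant is small. We replace
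smallness by a necessary and sufficient condition, for arbitrary delay measures
in $Y$ and in $Z$ and for every $1<p<\infty$. All equations with given delay
measures are uniquely solvable in $L^p$ if and only if the solutions of two
deterministic delay equations are positive at the horizon. The singular part of
the delay measure of $Z$ does not enter the condition, and $p$ enters only
through Davis' best constant in the square function inequality. If the
condition fails, even critically, some linear equation has no solution for a
generic terminal value. We also find the threshold for uniqueness alone and for
comparison at time zero. For $p>2$ it is strictly larger than the threshold for
existence.

\medskip
\noindent\textbf{Keywords:} backward stochastic differential equation, time
delayed generator, delay differential equation, Davis' inequality, square root
boundary, comparison principle.
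\end{abstract}

\section{Introduction}

By the theorem of Pardoux and Peng \cite{PP}, a backward stochastic
differential equation (BSDE) with a Lipschitz generator has a unique solution
on every finite time interval. Delong and Imkeller \cite{DI} showed that this
is no longer true if the generator has memory. They considered the scalar
equation
$$Y(t)=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z(s)\,dW(s),\quad 0\le t\le T,$$
where $(Y_s,Z_s)=(Y(s+u),Z(s+u))_{-T\le u\le0}$, under the condition
$$|f(t,y,z)-f(t,\tilde y,\tilde z)|^2\le\int_{-T}^0|y-\tilde y|^2\,d\mu+\int_{-T}^0|z-\tilde z|^2\,d\nu,$$
with $\mu=\nu=K\alpha$ for a probability measure $\alpha$. Their main result,
\cite[Theorem 2.1]{DI}, gives a unique square integrable solution if $K$ or $T$
is small; the explicit condition in its proof is $9eKT\max\{1,T\}<1$. Two
examples with delay in $Y$ show that some restriction is needed.

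In this paper we find the exact restriction, for all finite measures $\mu$ and
$\nu$. Let $a(-u)$ be the density of the absolutely continuous part of
$\nu(du)$, and consider
\begin{align}
\varphi'(t)&=-\Big(\int_{-T}^0\varphi(t+u)^2\mu(du)\Big)^{1/2},
&&\varphi=1\text{ on }[-T,0],\label{phi}\\
\psi_c'(t)&=-\Big(a(t)+\int_{-T}^0\psi_c(t+u)^2\mu(du)\Big)^{1/2},
&&\psi_c=c\ind_{\{0\}}\text{ on }[-T,0].\label{psi}
\end{align}
We prove that all BSDEs with delay measures $\mu,\nu$ and square integrable
data have a unique square integrable solution if and only if
$$\varphi(T)>0\quad\text{and}\quad\psi_1(T)>0.$$
In $L^p$, $1<p<\infty$, the same holds with $\psi_{\kappa_p}$ in place of
$\psi_1$. Here $\kappa_p$ is the best constant in the inequality
$\kappa_p\|\langle N\rangle^{1/2}\|_p\le\|N\|_p$ for continuous martingales,
found by Davis \cite{Da}. In particular, the singular part of $\nu$ may be
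arbitrarily large. For generators independent of $Y$ the condition reads
$\int_0^T\sqrt{a(t)}\,dt<\kappa_p$. We further show that uniqueness and
comparison at time zero have their own threshold, given by the largest zero of
a parabolic cylinder function.

The equations \eqref{phi} and \eqref{psi} describe two ways in which a nonzero
$Y$ can reach the terminal value $0$. In the first, $Y$ starts at $1$ and is
driven down by the memory of its own values. In the second, $Y$ starts at $0$
and is moved to the level $c$, in a very short time, by a martingale with
quadratic variation $1$. It is then driven down by the memory of both $Y$ and
$Z$. The main work is to prove that in dimension one no other use of the noise
is more efficient.

Let us relate this to earlier work. The theorem of \cite{DI} has been extended
to equations with jumps in \cite{DI2}, to $L^p$ with $p\ge2$ in \cite{RRZ} and
with $p>1$ in \cite{ROA}, and to weighted delays and infinite horizon in
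\cite{LT}. Delayed and undelayed arguments are given separate Lipschitz
constants in \cite{CDMZ,DGMZ}, and a general fixed point theory is developed in
\cite{CN}. These extensions rest on contraction estimates and give sufficient
smallness conditions. Results without smallness require special structure, such
as the form $\int g(t+u,Z(t+u))\alpha(du)$ of the generator, see
\cite[Theorem 2.3]{DI} and \cite{CN}, or linearity together with monotonicity,
see \cite{DGMZ}. Our proofs use Davis' inequality and the space-time harmonic
functions behind it, the square root boundaries of Shepp \cite{Sh} and Novikov
\cite{No}, and the method of continuation familiar from \cite{HP}. The
obstruction $\varphi(T)\le0$ generalizes Example 1 of \cite{DI}.

Section 2 contains the criterion and the proof of its sufficiency. Necessity is
proved in Section 3. In Section 4 the criterion is evaluated for particular
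delay measures. Section 5 treats uniqueness and comparison.

\section{Existence and uniqueness of a solution}

Fix $0<T<\infty$ and $1<p<\infty$, and put $q=p/(p-1)$. Let $W$ be a Brownian
motion on $(\Omega,\mathcal F,\mathbb P)$ and $(\mathcal F_t)_{0\le t\le T}$
its augmented natural filtration. Let $\mu,\nu$ be finite Borel measures on
$[-T,0]$ with total masses $|\mu|,|\nu|$.

\begin{df}
\begin{enumerate}
\item $\Lp$ is the space of $p$-integrable $\mathcal F_T$-measurable real
random variables, with norm $\|\cdot\|_p$.
\item $\mathbb S^p$ is the space of continuous adapted real processes with
$\|Y\|_{\mathbb S^p}=\|\sup_t|Y(t)|\|_p<\infty$.
\item $\mathbb H^p$ is the space of predictable real processes with
$\|Z\|_{\mathbb H^p}=\|(\int_0^TZ^2dt)^{1/2}\|_p<\infty$.
\item $|\cdot|_\mu$ and $|\cdot|_\nu$ are the norms of $L^2(\mu)$ and
$L^2(\nu)$, and $\mathcal L=L^2(\mu)\times L^2(\nu)$ is the Hilbert space with
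norm $|(y,z)|=(|y|_\mu^2+|z|_\nu^2)^{1/2}$.
\end{enumerate}
\end{df}

For a function $x$ on $[-T,T]$ we write $x_t(u)=x(t+u)$, $-T\le u\le0$. As in
\cite{DI}, $Y$ is extended to negative times by $Y(0)$, and $Z$ by $0$. By
Fubini's theorem $(Y_r,Z_r)\in\mathcal L$ for a.e.\ $r$, and for
$0\le t\le s\le T$
\begin{equation}\label{basic}
\int_t^s|(Y_r,Z_r)|\,dr\le(s-t)|\mu|^{1/2}\sup_{r\le s}|Y(r)|
+\big((s-t)|\nu|\big)^{1/2}\|Z\|_{L^2[0,s]}.
\end{equation}
We study the equation
\begin{equation}\label{bsde}
Y(t)=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ(s)\,dW(s),\quad0\le t\le T,
\end{equation}
for data $(\xi,f)$ such that
\begin{description}
\item[(A1)] $\xi\in\Lp$;
\item[(A2)] $f:\Omega\times[0,T]\times\mathcal L\to\R$ is progressively
measurable for each fixed $(y,z)$, and
$|f(t,y,z)-f(t,\tilde y,\tilde z)|^2\le|y-\tilde y|_\mu^2+|z-\tilde z|_\nu^2$;
\item[(A3)] $\int_0^T|f(t,0,0)|\,dt\in\Lp$.
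\end{description}
For $\mu=\nu=K\alpha$, \textbf{(A2)} is the Lipschitz condition of \cite{DI}.
Indeed, a generator in the sense of \cite{DI} extends by continuity from bounded
Borel functions to $\mathcal L$, and in the other direction one puts $f=0$
where $z\notin L^2(\nu)$. Below, the constants $C$ and $\delta$ may depend on
$p,T,\mu,\nu$ and on auxiliary numerical parameters, but never on the data or
on the processes involved.

Let $a(t)$, $0\le t\le T$, be the density of the absolutely continuous part of
$\nu$ at the point $-t$, and put $a=0$ outside $[0,T]$. The right-hand sides of
\eqref{phi} and \eqref{psi} are Lipschitz in the supremum norm of the past.
Hence both equations have unique solutions which are absolutely continuous on
$[0,T]$, and these are nonincreasing there. We begin with a deterministic
comparison lemma.

\begin{lem}\label{comp}
Assume $\varphi(T)>0$. Let $s\in[0,T]$ and $0\le b\in L^1[s,T]$. For a bounded
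Borel function $x\ge0$ on $[s,T]$, extended by $0$ to $[-T,s)$, put
$$\Gamma_{s,b}\,x(t)=\int_t^T\big(b(r)+|x_r|_\mu^2\big)^{1/2}dr,\quad s\le t\le T.$$
Then $\Gamma=\Gamma_{s,b}$ is monotone and has a unique fixed point. If
$x\le\Gamma x+k$ and $\tilde x\ge\Gamma\tilde x-\tilde k$ with constants
$k,\tilde k\ge0$, then $x\le\tilde x+(k+\tilde k)/\varphi(T)$.
\end{lem}

\begin{proof}
Monotonicity is clear. Let $m=\sup(x-\tilde x)^+/\varphi$. The triangle
inequality and \eqref{phi} give
$$\Gamma x(t)-\Gamma\tilde x(t)\le m\int_t^T|\varphi_r|_\mu\,dr
=m\big(\varphi(t)-\varphi(T)\big).$$
As $0<\varphi\le1$, this is at most $m(1-\varphi(T))\varphi(t)$. So $\Gamma$ is
a contraction for the norm $\sup|x|/\varphi$. Under the assumptions of the last
claim we get $x-\tilde x\le m\varphi-e$ with $e=m\varphi(T)-k-\tilde k$. If
$e>0$, then $m>0$ and $x-\tilde x\le(m-e)\varphi$, contrary to the definition
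of $m$. Thus $m\le(k+\tilde k)/\varphi(T)$.
\end{proof}

\begin{df}
If $\varphi(T)>0$, let $v$ be the fixed point of $\Gamma_{0,a}$, that is,
\begin{equation}\label{v}
v(t)=\int_t^T\big(a(r)+|v_r|_\mu^2\big)^{1/2}dr\ \text{ on }[0,T],\qquad v=0\ \text{ on }[-T,0),
\end{equation}
and put $\theta=v(0)$. If $\varphi(T)\le0$, put $\theta=\infty$.
\end{df}

\begin{lem}\label{forward}
For $c>0$ we have $\theta<c$ if and only if $\varphi(T)>0$ and $\psi_c(T)>0$.
\end{lem}

\begin{proof}
Let $\varphi(T)>0$ and $\Gamma=\Gamma_{0,a}$. If $\psi_c(T)>0$, then
$x=\psi_c-\psi_c(T)$ satisfies $x=\Gamma\psi_c\ge\Gamma x$ on $[0,T]$. Lemma
\ref{comp} gives $\theta\le x(0)<c$. If $\psi_c(T)\le0$, then
$\psi_c^+\le\Gamma\psi_c^+$, and the same lemma gives $c\le\theta$.
\end{proof}

The number $\theta$ will be compared with two constants. The equation
\begin{equation}\label{hermite}
g''(x)-xg'(x)+pg(x)=0
\end{equation}
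has an even solution $M_p(x)={}_1F_1(-p/2;1/2;x^2/2)$ with $M_p(0)=1$. It also
has a solution $P_p$ with $P_p(x)\sim x^p$ as $x\to+\infty$, namely
$e^{x^2/4}$ times the parabolic cylinder function of order $p$. Let $\beta_p>0$
be the largest zero of $P_p$. Let $\kappa_p=\beta_p$ for $p\le2$, and let
$\kappa_p$ be the smallest positive zero of $M_p$ for $p\ge2$. Since
$P_2=-M_2=x^2-1$, we have $\kappa_2=\beta_2=1$, and Sturm's comparison argument
gives $\kappa_p<1<\beta_p$ for $p>2$. Davis' inequality \cite{Da} states that
\begin{equation}\label{davis}
\kappa_p\,\|\langle N\rangle(s)^{1/2}\|_p\le\|N(s)\|_p
\end{equation}
for every continuous $p$-integrable real martingale $N$ starting at $0$. For
$p=2$ this is just the It\^o isometry.

If $g$ solves \eqref{hermite}, then $t^{p/2}g(x/\sqrt t)$ is annihilated by
$\partial_t+\frac12\partial_x^2$ for $t>0$. We shall use this mainly for
$$U(x,\sigma)=\sigma^pP_p(x/\sigma),\qquad U(x,0)=x^p.$$
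The function $U$ is continuous and $p$-homogeneous on $[0,\infty)^2$.

The next lemma explains why the singular part of $\nu$ is irrelevant.

\begin{lem}\label{kernel}
There is a function $\eta$ with $\eta(\delta)\to0$ as $\delta\to0$ such that the
following holds. If $z$ vanishes outside $[t,s]\subset[0,T]$, $s-t\le\delta$
and $S=\|z\|_{L^2[t,s]}<\infty$, then
$$\int_0^T\Big||z_r|_\nu-S\sqrt{a(r-s)}\Big|\,dr\le\eta(\delta)S.$$
\end{lem}

\begin{proof}
Given $\eps>0$, write $\nu=\nu_0+\nu_1+\nu_2$, where $\nu_0$ is the absolutely
continuous part, $\nu_1$ is carried by a compact Lebesgue null set $Q$, and
$|\nu_2|\le\eps$. Since $|z_r|_{\nu_0}^2=\int_t^sz(u)^2a(r-u)\,du$, we have
$$\int_0^T\big||z_r|_{\nu_0}^2-S^2a(r-s)\big|\,dr\le S^2\eta_0(\delta),\qquad
\eta_0(\delta)=\sup_{0\le u\le\delta}\|a(\cdot+u)-a\|_{L^1(\R)}.$$
Moreover $\int_0^T|z_r|_{\nu_i}^2dr\le|\nu_i|S^2$, and $|z_r|_{\nu_1}=0$ unless
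$r\in[t,s]-Q$. Let $\eta_1(\delta)$ be the Lebesgue measure of $[0,\delta]-Q$.
By $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ and the Cauchy--Schwarz inequality, the
integral in the statement is at most
$$S\Big(\sqrt{T\eta_0(\delta)}+\sqrt{|\nu|\eta_1(\delta)}+\sqrt{T\eps}\Big).$$
Both $\eta_0(\delta)$ and $\eta_1(\delta)$ tend to $0$ with $\delta$, and
$\eps$ is arbitrary.
\end{proof}

We now introduce the central object of the proof. Assume $\theta<\infty$ and fix
a path of $(Y,Z)\in\SH$. Put
$$\Phi(r)=|(Y_r,Z_r)|,\qquad A(t)=\sup_{r\le t}|Y(r)|+\|Z\|_{L^2[0,t]},\qquad Z^t=Z\ind_{[0,t]}.$$
For $t\in[0,T]$ let $w^t=|Y|$ on $[-T,t)$, and define $w^t$ on $[t,T]$ by
$$w^t(s)=\int_s^T\Phi^t(r)\,dr,\qquad\text{where }\ \Phi^t(r)=|(w^t_r,Z^t_r)|.$$
This is the fixed point equation for $\Gamma_{t,b}$ with
$b(r)=|(Y\ind_{[-T,t)})_r|_\mu^2+|Z^t_r|_\nu^2$. Note that $\Phi^t=\Phi$ on
$[0,t)$. Finally let
$$G(t)=w^t(t).$$
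One should think of $G(t)$ as the greatest height from which, given the past, a
generator can bring $Y$ to $0$ at time $T$ if no noise is used after $t$. It is
$\mathcal F_t$-measurable as a limit of Picard iterates, and it does not change
if $(Y,Z)$ is replaced by $(-Y,-Z)$. We have
\begin{equation}\label{G}
G(T)=0,\qquad G(t)\le CA(t),\qquad G(0)\le(1-\varphi(T))|Y(0)|.
\end{equation}
The two bounds follow from Lemma \ref{comp}. For the first take $\tilde x=0$ and
$\tilde k=\int_t^T\sqrt b\,dr$. For the second take
$\tilde x=|Y(0)|(\varphi-\varphi(T))$ and $\tilde k=0$.

\begin{lem}\label{key}
Assume $\theta<\infty$. For every $\eps>0$ there is $\delta\in(0,T]$ such that,
for $0\le t\le s\le T$ with $s-t\le\delta$, and with $S=\|Z\|_{L^2[t,s]}$ and
$m=\sup_{[t,s]}|Y-w^t|$,
\begin{align}
\int_t^s|\Phi-\Phi^t|\,dr&\le\eps(S+m),\label{k1}\\
G(s)+\int_t^s\Phi\,dr&\le G(t)+\theta S+\eps(S+m),\label{k2}\\
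G(s)&\ge(\theta-\eps)S\qquad\text{if }t=0.\label{k3}
\end{align}
\end{lem}

\begin{proof}
Put $b(r)=S^2a(r-s)$ and $\Gamma=\Gamma_{s,b}$. By \eqref{v}, the function
$\bar v(r)=Sv(r-s)$ satisfies
\begin{equation}\label{shift}
\bar v=\Gamma\bar v+Sv(T-s)\ \text{ on }[s,T],\qquad\bar v(s)=\theta S.
\end{equation}
Let $d=|w^s-w^t|\ind_{[s,T]}$, so that $|w^s-w^t|\le d+m\ind_{[t,s)}$ on
$[-T,T]$. By the triangle inequality and Lemma \ref{kernel}, applied to
$Z^s-Z^t$, we have for a.e.\ $r$
\begin{equation}\label{diff}
|\Phi^s(r)-\Phi^t(r)|\le\big(b(r)+|d_r|_\mu^2\big)^{1/2}+j(r),
\end{equation}
where $j(r)=\big||(Z^s-Z^t)_r|_\nu-\sqrt{b(r)}\big|+m|(\ind_{[t,s)})_r|_\mu$ and
$$\int_0^Tj\,dr\le k:=\eta(\delta)S+(T\delta|\mu|)^{1/2}m.$$
For $r<s$ the first term on the right of \eqref{diff} vanishes, and
$\Phi^s(r)=\Phi(r)$. Hence $\int_t^s|\Phi-\Phi^t|\,dr\le k$, which gives
\eqref{k1} for small $\delta$.

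On $[s,T]$ let $x(r)=\int_r^T|\Phi^s-\Phi^t|\,du$. Then $d\le x$, so
\eqref{diff} implies $x\le\Gamma x+k$. By \eqref{shift} and Lemma \ref{comp},
$x(s)\le\theta S+k/\varphi(T)$. Therefore
$$G(s)+\int_t^s\Phi\,dr-G(t)=\int_t^T(\Phi^s-\Phi^t)\,dr\le k+\theta S+k/\varphi(T),$$
which gives \eqref{k2}.

If $t=0$, Lemma \ref{kernel} shows that the restriction $\tilde x$ of $w^s$ to
$[s,T]$ satisfies $\tilde x\ge\Gamma\tilde x-\eta(\delta)S$. By \eqref{shift} and
Lemma \ref{comp},
$$\theta S\le G(s)+S\big(\eta(\delta)+v(T-s)\big)/\varphi(T).$$
Since $v(T-s)\to0$ as $s\to0$, this proves \eqref{k3}.
\end{proof}

We also need a one-sided relative of Davis' inequality. For a process $X$ on
$[t,s]$ we write $X^*(r)=\sup_{[t,r]}|X|$.

\begin{lem}\label{mart}
Let $0\le h<\beta_p$. There are $\eps_0\in(0,1)$ and $C$ such that every
continuous $p$-integrable martingale $X$ on an interval $[t,s]$ satisfies
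$$\|X(t)^+\|_p\le C\,\big\|\big(X(s)-hS(s)-\eps_0X^*(s)\big)^+\big\|_p,$$
where $S(r)^2$ is the quadratic variation of $X$ on $[t,r]$.
\end{lem}

\begin{proof}
The claim gets stronger as $h$ grows, and $\beta_p$ is a simple zero of $P_p$.
So we may assume $h>0$ and $P_p(h)<0$. Choose $0<c<-U(1,1/h)$. Then
$U(1,\sigma)+c$ is bounded on $[0,1/h]$ and negative near $1/h$. By homogeneity
there is $C$ with
\begin{equation}\label{major}
U(x,\sigma)+cx^p\le C(x-h\sigma)^p\qquad\text{for }x\ge h\sigma\ge0.
\end{equation}

Put $R=X-hS-\eps_0X^*$, and note that $R(t)>0$ on $\{X(t)>0\}$. Replace $X$ by
$\ind_{\{X(t)>0\}}X$, stopped at the first zero of $R$. This leaves $X(t)^+$
unchanged and does not increase $R(s)^+$. We may thus assume that $R\ge0$ on
$[t,s]$, and in particular that $X\ge hS$.

For $e>0$, It\^o's formula shows that $U(X,\sqrt{S^2+e})$ is a local martingale.
It is dominated by the integrable variable $C(X^*(s)+S(s)+\sqrt e)^p$. Letting
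$e\to0$ we obtain $\E U(X(s),S(s))=\E X(t)^p$. Now \eqref{major} and Doob's
inequality give
$$\E X(t)^p+c\,\E X(s)^p\le C\,\E\big(R(s)+\eps_0X^*(s)\big)^p
\le2^{p-1}C\big(\E R(s)^p+(\eps_0q)^p\,\E X(s)^p\big).$$
For small $\eps_0$ the last term is absorbed by the left-hand side.
\end{proof}

We turn to the a priori estimates. In the next two lemmas $(Y,Z)\in\SH$
satisfies
\begin{equation}\label{dyn}
dY=-F\,dt+Z\,dW
\end{equation}
with a progressively measurable, pathwise integrable $F$. Further, $g\ge0$ is a
progressively measurable process with $I=\int_0^Tg\,dt\in\Lp$. The first
estimate runs backward in time and bounds the excess of $Y$ over $G$.

\begin{lem}\label{back}
If $\theta<\beta_p$ and $F\le\Phi+g$, then
$$\|(Y(t)-G(t))^+\|_p\le C\big(\|Y(T)^+\|_p+\|I\|_p\big),\quad0\le t\le T.$$
\end{lem}

\begin{proof}
Fix $h\in(\theta,\beta_p)$ and take $\eps_0$ from Lemma \ref{mart}. Choose
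$\eps>0$ with $2\eps\le\min\{\eps_0,h-\theta\}$, and let $\delta,t,s,S,m$ be as
in Lemma \ref{key}. For $r\in[t,s]$ put
$$X(r)=Y(t)-G(t)+\int_t^rZ\,dW,\qquad V(r)=\int_t^r(\Phi+g-F)\,du.$$
Then $X$ is a $p$-integrable martingale, $V$ is nondecreasing, and
\begin{equation}\label{dec}
Y(r)=G(t)+X(r)+V(r)-\int_t^r(\Phi+g)\,du.
\end{equation}
Subtract $w^t(r)=G(t)-\int_t^r\Phi^t\,du$ and use \eqref{k1}. This gives
$m\le X^*(s)+V(s)+I+\eps(S+m)$. As $\eps\le1/2$, we obtain
$$S+m\le2\big(S+X^*(s)+V(s)+I\big).$$
Together with \eqref{dec} and \eqref{k2} this yields
\begin{align*}
Y(s)-G(s)&\ge X(s)+V(s)-I-\theta S-2\eps\big(S+X^*(s)+V(s)+I\big)\\
&\ge X(s)-hS-\eps_0X^*(s)-2I.
\end{align*}
By Lemma \ref{mart},
$$\|(Y(t)-G(t))^+\|_p\le C\big(\|(Y(s)-G(s))^+\|_p+2\|I\|_p\big).$$
We iterate this at most $\lceil T/\delta\rceil$ times and use $G(T)=0$.
\end{proof}

The second estimate is pathwise and runs forward in time.

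\begin{lem}\label{forw}
Let $\theta<\infty$ and $|F|\le\Phi+g$, and put $\Delta=(|Y|-G)^+$. For every
$\eps\in(0,1)$ there are $\delta>0$ and $C$ such that, for $0\le t\le s\le T$ with
$s-t\le\delta$, and with $N(r)=\int_t^rZ\,dW$ and $S(r)=\|Z\|_{L^2[t,r]}$,
\begin{align}
A(s)&\le2\big(A(t)+S(s)+N^*(s)+I\big),\label{f1}\\
|N(s)|&\le(\theta+\eps)S(s)+\eps N^*(s)+\Delta(s)+C\big(A(t)+I\big).\label{f2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{dyn}, $A(s)\le A(t)+S(s)+N^*(s)+I+\int_t^s\Phi\,dr$. For small
$\delta$ the integral is at most $A(s)/2$ by \eqref{basic}, and \eqref{f1}
follows. Again by \eqref{dyn},
$$|N(s)|\le|Y(t)|+\Delta(s)+G(s)+\int_t^s\Phi\,dr+I.$$
Apply \eqref{k2} with $\eps/3$ in place of $\eps$. Since $m\le A(s)+G(t)$, the
bounds \eqref{f1} and \eqref{G} give \eqref{f2}.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $1<p<\infty$, and let $\mu,\nu$ be finite measures on $[-T,0]$. The following
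are equivalent.
\begin{itemize}
\item[(i)] $\theta<\kappa_p$.
\item[(ii)] $\varphi(T)>0$ and $\psi_{\kappa_p}(T)>0$.
\item[(iii)] For all data satisfying \textbf{(A1)}--\textbf{(A3)}, equation
\eqref{bsde} has a unique solution in $\SH$.
\item[(iv)] For all such data, equation \eqref{bsde} has at least one solution
in $\SH$.
\end{itemize}
In this case the solutions for two sets of data $(\xi,f)$ and
$(\tilde\xi,\tilde f)$ satisfy
\begin{equation}\label{stab}
\|Y-\tilde Y\|_{\mathbb S^p}+\|Z-\tilde Z\|_{\mathbb H^p}\le
C\Big(\|\xi-\tilde\xi\|_p+\Big\|\int_0^T|(f-\tilde f)(t,\tilde Y_t,\tilde Z_t)|\,dt\Big\|_p\Big),
\end{equation}
with $C$ depending only on $p,T,\mu,\nu$.
\end{thm}

\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma \ref{forward}, and (iii) implies
(iv). That (iv) implies (i) is Theorem \ref{nonex} below. Assume (i).

\medskip\noindent
Step 1) The estimate \eqref{stab} and uniqueness.

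Let $(Y,Z)\in\SH$ satisfy \eqref{dyn} with $|F|\le\Phi+g$, and put
$J=\|Y(T)\|_p+\|I\|_p$. Since $\theta<\kappa_p\le\beta_p$, Lemma \ref{back}
applies to $(Y,Z)$ and to $(-Y,-Z)$. Hence $\|\Delta(t)\|_p\le CJ$ for all $t$.
By \eqref{G} we have $\varphi(T)|Y(0)|\le\Delta(0)$, so $\|A(0)\|_p\le CJ$.

Choose $\eps$ with $\gamma:=(\theta+\eps)/\kappa_p+\eps q<1$, and apply Lemma
\ref{forw}. From \eqref{f2}, \eqref{davis} and Doob's inequality we get
$$\|N(s)\|_p\le\gamma\|N(s)\|_p+C\big(\|A(t)\|_p+J\big).$$
So $N(s)$, and with it $S(s)$ and $N^*(s)$, has norm at most
$C(\|A(t)\|_p+J)$. By \eqref{f1} the same is true of $A(s)$. After finitely
many steps we reach $\|A(T)\|_p\le CJ$.

The difference of two solutions is of the form just considered, with
$g(t)=|(f-\tilde f)(t,\tilde Y_t,\tilde Z_t)|$. This proves \eqref{stab} and
uniqueness.

\medskip\noindent
Step 2) Existence.

Fix $(\xi,f)$. Call $\lambda\in[0,1]$ solvable if the equation with terminal
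value $\xi$ and generator $\lambda f+g$ has a solution in $\SH$ for every
progressively measurable real process $g$ with $\int_0^T|g|\,dt\in\Lp$. By
martingale representation and the Burkholder--Davis--Gundy inequalities, $0$ is
solvable.

Let $\lambda$ be solvable and $0<e\le1-\lambda$. Map $(Y',Z')\in\SH$ to the
solution for the generator
$$(t,y,z)\mapsto\lambda f(t,y,z)+ef(t,Y'_t,Z'_t)+g(t).$$
This generator satisfies \textbf{(A2)} and \textbf{(A3)}. By \eqref{stab} and
\eqref{basic}, the map is Lipschitz with constant $Ce$, where $C$ does not depend
on $\lambda$. If $Ce<1$ it has a fixed point, so $\lambda+e$ is solvable. Hence
$1$ is solvable.
\end{proof}

\section{Non-existence and multiple solutions}

All counterexamples in this section have linear generators
\begin{equation}\label{lin}
f(t,y,z)=\langle\ell(t),(y,z)\rangle_{\mathcal L},\qquad|\ell(t)|\le1,
\end{equation}
where $\ell$ is a progressively measurable $\mathcal L$-valued process. Such
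generators satisfy \textbf{(A2)} and $f(t,0,0)=0$. If $(Y,Z)$ satisfies
\eqref{dyn} with $|F|\le\Phi$, then it solves \eqref{bsde} with $\xi=Y(T)$ and
\begin{equation}\label{ell}
\ell(t)=F(t)\Phi(t)^{-2}(Y_t,Z_t)\ind_{\{0<\Phi(t)<\infty\}}.
\end{equation}

The first lemma goes back to \cite{Sh,No}, see also \cite{Da}. We include the
short proof.

\begin{lem}\label{stop}
Let $B$ be a Brownian motion on $[0,\infty)$.
\begin{itemize}
\item[(a)] If $h>\beta_p$ and $x\in\R$, then
$\tau=\inf\{t\ge1:|x+B(t)|\le h\sqrt t\}$ satisfies $\E\tau^{p/2}<\infty$.
\item[(b)] For every $\eps>0$ there is a stopping time $\tau$ of $B$ with
$0<\|\sqrt\tau\|_p<\infty$ and
$\|(|B(\tau)|-\kappa_p\sqrt\tau)^+\|_p\le\eps\|\sqrt\tau\|_p$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On $\{\tau>1\}$ the process $x+B$ keeps its sign between the times $1$ and
$\tau$. Hence $\ind_{\{\tau>1\}}U(|x+B(t\wedge\tau)|,\sqrt{t\wedge\tau})$,
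$t\ge1$, is a local martingale with integrable initial value. It is at least
$c\ind_{\{\tau>1\}}(t\wedge\tau)^{p/2}$, where $c=\inf_{[h,\infty)}P_p>0$. It
is therefore a supermartingale, and the claim follows by letting $t\to\infty$.

(b) For $p\le2$ use (a) with $x=0$ and $h=\kappa_p+\eps$. For $p>2$ let
$\sigma=\inf\{t:|B(t)|=\kappa_p\sqrt{1+t}\}$. The local martingale
$(1+t)^{p/2}M_p(B(t)/\sqrt{1+t})$ starts at $1$, vanishes at $\sigma$, and is
bounded by $C(1+\sigma)^{p/2}$ before $\sigma$. This forces
$\E\sigma^{p/2}=\infty$. For $\tau=\sigma\wedge n$ we have
$|B(\tau)|-\kappa_p\sqrt\tau\le\kappa_p$, so a large $n$ will do.
\end{proof}

We run such a stopped Brownian motion within a short interval near time $0$. For
$0\le t<s\le T$ define
\begin{equation}\label{clock}
\chi(r)=\frac1{s-r}-\frac1{s-t},\qquad B(\chi(r))=\int_t^r\frac{dW(u)}{s-u},\qquad t\le r<s.
\end{equation}
Then $B$ is a Brownian motion on $[0,\infty)$, independent of $\mathcal F_t$.

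\begin{lem}\label{burst}
Let $\theta<\infty$ and $\eps>0$. Take $\delta$ from Lemma \ref{key}, let
$0\le t<s\le\delta$, and define $B$ by \eqref{clock}. Let $x\in\R$,
$E\in\mathcal F_t$, and let $\tau$ be a stopping time of $B$ with
$\E\tau^{p/2}<\infty$. Then there are a generator \eqref{lin} and a solution
$(Y,Z)\in\SH$ of \eqref{bsde}, with $\xi=Y(T)$, such that $Y(0)=x$ and
$$\int_0^TZ^2dr=\ind_E\tau,\qquad
|Y(T)|\le\big(|x+\ind_EB(\tau)|-(\theta-\eps)\ind_E\sqrt\tau\big)^+.$$
If $x=0$, then $Y$, $Z$ and $\ell$ vanish outside $E$.
\end{lem}

\begin{proof}
Put $Z(r)=\ind_E/(s-r)$ if $t<r<s$ and $\chi(r)\le\tau$, and $Z(r)=0$
otherwise. On $[0,s]$ let $F=0$ and $Y=x+\int_0^\cdot Z\,dW$. Then
$\int_0^TZ^2dr=\ind_E\tau$ and $Y(s)=x+\ind_EB(\tau)$. These paths determine
$w^s$, $\Phi^s$ and $G(s)$, and \eqref{k3}, applied on $[0,s]$, gives
$G(s)\ge(\theta-\eps)\ind_E\sqrt\tau$.

Let $\rho=\min\{1,|Y(s)|/G(s)\}$, with $\rho=1$ if $G(s)=0$. For $r\in(s,T]$ put
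$$F(r)=\rho\operatorname{sgn}(Y(s))\,\Phi^s(r),\qquad Y(r)=Y(s)-\int_s^rF\,du.$$
Then
$$|Y(r)|=\big(|Y(s)|-G(s)\big)^++\rho w^s(r)\le|Y(s)|,\qquad s\le r\le T.$$
This gives $Y\in\mathbb S^p$ and the bound for $Y(T)$. It also shows that
$|Y|\ge\rho w^s$ on all of $[-T,T]$. As $Z=Z^s$, we get
$\Phi\ge\rho\Phi^s\ge|F|$, and we can define $\ell$ by \eqref{ell}.
\end{proof}

\begin{thm}\label{nonuni}
If $\theta>\beta_p$, there is a generator \eqref{lin} for which \eqref{bsde} with
$\xi=0$ has solutions in $\SH$ with any prescribed value of $Y(0)$.
\end{thm}

\begin{proof}
By linearity it is enough to find a solution with $Y(0)=1$.

\noindent Case 1) $\theta=\infty$. Take $Y=\varphi^+$ and $Z=0$. Then $Y(T)=0$.
The drift $F=-Y'$ equals $\Phi$ before the first zero of $\varphi$ and vanishes
after it. So \eqref{ell} applies.

\noindent Case 2) $\theta<\infty$. Choose $\eps>0$ with $h=\theta-\eps>\beta_p$.
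Apply Lemma \ref{burst} with $x=1$, $E=\Omega$ and the stopping time of Lemma
\ref{stop}(a). Since $|1+B(\tau)|\le h\sqrt\tau$, we get $Y(T)=0$.
\end{proof}

The next theorem completes the proof of Theorem \ref{main}. It includes the
critical case $\theta=\kappa_p$.

\begin{thm}\label{nonex}
If $\theta\ge\kappa_p$, there is a generator \eqref{lin} such that the terminal
values for which \eqref{bsde} has a solution in $\SH$ form a meagre subset of
$\Lp$.
\end{thm}

\begin{proof}
Step 1) Reduction to the failure of an a priori estimate.

Fix $\ell$ as in \eqref{lin}. For $\lambda\in[0,1]$ and
$(x,Z)\in\R\times\mathbb H^p$, Picard iteration gives a unique solution
$Y\in\mathbb S^p$ of the forward equation
$$Y(t)=x-\lambda\int_0^t\langle\ell(r),(Y_r,Z_r)\rangle_{\mathcal L}\,dr+\int_0^tZ\,dW.$$
Put $\Lambda_\lambda(x,Z)=Y(T)$. By \eqref{basic} and Gronwall's lemma,
$\Lambda_\lambda:\R\times\mathbb H^p\to\Lp$ is a bounded linear operator, and it
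depends continuously on $\lambda$ in operator norm. Its range is the set of
terminal values for which \eqref{bsde} with coefficient $\lambda\ell$ is
solvable. By martingale representation $\Lambda_0$ is invertible.

Suppose that $\Lambda_1$ is not bounded below. Let $\lambda_0\in(0,1]$ be the
smallest $\lambda$ for which $\Lambda_\lambda$ is not invertible. We claim that
$\Lambda_{\lambda_0}$ is not onto. Otherwise its adjoint would be bounded below,
and so would be the adjoints of $\Lambda_\lambda$, uniformly for $\lambda$ near
$\lambda_0$. Then $\|\Lambda_\lambda^{-1}\|$ would stay bounded as
$\lambda\uparrow\lambda_0$, and a Neumann series would invert
$\Lambda_{\lambda_0}$. This proves the claim. By the open mapping theorem the
range of $\Lambda_{\lambda_0}$ is meagre.

\medskip\noindent
Step 2) Construction of $\ell$ for which $\Lambda_1$ is not bounded below.

If $\theta=\infty$, Theorem \ref{nonuni} provides such an $\ell$. Let
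$\kappa_p\le\theta<\infty$. For $n\ge1$ let $\delta_n$ correspond to $\eps=1/n$
in Lemma \ref{key}, and choose a decreasing sequence $t_n\in(0,\delta_n)$. Pick
$E_n'\in\mathcal F_{t_n}$ with $\mathbb P(E_n')=3^{-n}$. The events
$$E_n=E_n'\setminus\bigcup_{k>n}E_k'\in\mathcal F_{t_n}$$
are disjoint and have positive probability.

Apply Lemma \ref{burst} on $[t_n,\delta_n]$ with $\eps=1/n$, $x=0$, $E=E_n$, and
with the stopping time $\tau_n$ given by Lemma \ref{stop}(b) for $\eps=1/n$. We
obtain $Y^n,Z^n,\ell^n$, all vanishing outside $E_n$. Hence $\ell=\sum_n\ell^n$
satisfies $|\ell|\le1$, and for this $\ell$ we have $\Lambda_1(0,Z^n)=Y^n(T)$.
The Brownian motion used in the $n$-th construction is independent of $E_n$, and
$\theta\ge\kappa_p$. Therefore
$$\|Y^n(T)\|_p\le\frac2n\,\mathbb P(E_n)^{1/p}\|\sqrt{\tau_n}\|_p=\frac2n\,\|Z^n\|_{\mathbb H^p}.$$
Since $Z^n\ne0$, the operator $\Lambda_1$ is not bounded below.
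\end{proof}

\section{BSDEs with particular delay measures}

We call the pair $(\mu,\nu)$ \emph{well posed in $L^p$} if statement (iii) of
Theorem \ref{main} holds. This is a property of the whole class \textbf{(A2)}.
An individual generator may behave better, as in \cite[Theorem 2.3]{DI}. We start
with generators independent of $Y$.

\begin{col}
The pair $(0,\nu)$ is well posed in $L^p$ if and only if
$$\int_0^T\sqrt{a(t)}\,dt<\kappa_p.$$
If $\nu=K\alpha$, where the probability measure $\alpha$ is carried by a set of
Lebesgue measure $\gamma$, then $K\gamma<\kappa_p^2$ is sufficient. It is also
necessary if $\alpha$ is uniform on that set.
\end{col}

\begin{proof}
Here $\varphi=1$ and $\theta=\int_0^T\sqrt a\,dt$. By the Cauchy--Schwarz
inequality $\theta\le\sqrt{K\gamma}$, with equality in the uniform case.
\end{proof}

For $p=2$, the condition $K\gamma<1$ is thus the sharp form of
\cite[Theorem 2.2]{DI}, in which $\alpha$ is supported on a short interval
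$[-\gamma,0]$. The position of the support plays no role.

\begin{col}
If $\nu$ is singular, then for each $p$ the pair $(\mu,\nu)$ is well posed in
$L^p$ if and only if $\varphi(T)>0$. This holds, whatever $T$ is, if $\mu$ is
supported on $[-r,0]$ with $r>0$ and $er|\mu|^{1/2}\le1$. If $\nu$ is not
singular, then $(\mu,\nu)$ is not well posed in $L^p$ for large $p$.
\end{col}

\begin{proof}
If $a=0$ and $\varphi(T)>0$, then $v=0$ and $\theta=0$. This gives the first
claim.

The second is the classical $1/e$ test for nonoscillation, compare \cite{GL}.
The function $x(t)=e^{-t/r}$ satisfies $|x_t|_\mu\le-x'(t)$. The maximum
$m\ge1$ of $\varphi^+/x$ over $[-T,T]$ is attained at some $t\ge0$. If
$\varphi(T)\le0$, we arrive at the contradiction
$$mx(t)=\varphi^+(t)\le\int_t^T|\varphi^+_s|_\mu\,ds\le m\big(x(t)-x(T)\big).$$

If $\nu$ is not singular, then $\theta>0$. Let $\tau$ be the exit time of a
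Brownian motion from $[-1,1]$. By \eqref{davis},
$\kappa_p\le1/\|\sqrt\tau\|_p$, and this tends to $0$ as $p\to\infty$.
\end{proof}

Next we give a condition in $K$ and $T$ alone, in the setting of
\cite[Theorem 2.1]{DI}.

\begin{col}
Let $\mu=\nu=K\alpha$ with $K>0$ and a probability measure $\alpha$. If
$$KT^2<1\quad\text{and}\quad\sqrt K\tan(\sqrt K\,T)<\kappa_p^2,$$
then $(\mu,\nu)$ is well posed in $L^p$. For $p=2$ both inequalities hold if
$KT\max\{1,T\}\le0.74$. If $T\ge\kappa_p^{-2}\tan1$, then $KT^2<1$ is necessary
and sufficient for well-posedness in $L^p$ for all $\alpha$.
\end{col}

\begin{proof}
Put $k=\sqrt K$. Before its first zero $\varphi(t)\ge1-kt$, so $\varphi(T)>0$.
From \eqref{v} and Fubini's theorem, $\int_0^T(v'^2-k^2v^2)\,dt\le k^2$. Let
$v_0(t)=\theta\sin(k(T-t))/\sin(kT)$. Then $v-v_0$ vanishes at $0$ and at $T$,
so integration by parts and Wirtinger's inequality give
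$$\int_0^T(v'^2-k^2v^2)\,dt\ge\int_0^T(v_0'^2-k^2v_0^2)\,dt=\theta^2k\cot(kT).$$
Hence $\theta^2\le k\tan(kT)$, which proves the first claim.

For the second, let $x=\sqrt{0.74}$. Then $kT\le x$ and $KT\le x^2$, and
therefore $k\tan(kT)=KT\tan(kT)/(kT)\le x\tan x<1$.

Finally, $kT<1$ implies $k\tan(kT)<T^{-1}\tan1$, while $\alpha=\delta_{-T}$
gives $\varphi(T)=1-kT$.
\end{proof}

\noindent\textbf{Example 1}\\
Let $\mu=L^2\delta_0$ with $L>0$, and let $\nu$ be $b^2$ times Lebesgue measure,
$b\ge0$, plus any singular measure. Then $\varphi(t)=e^{-Lt}$ and
$v(t)=(b/L)\sinh(L(T-t))$ on $[0,T]$. The pair is well posed in $L^p$ exactly
when $b\sinh(LT)<\kappa_pL$. So an undelayed dependence on $Y$, harmless by
itself, shortens the critical horizon created by a delay in $Z$.

\medskip
\noindent\textbf{Example 2}\\
Theorem \ref{main} does not extend to systems. Take $T=2$, $\mu=0$ and
$\nu=e\,\delta_{-1}$, so that $\theta=0$, and let $Y$ take values in
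$\mathbb C=\R^2$. On $[0,1]$ put $Y(t)=e^{iW(t)+t/2}$ and $Z=iY$. On $(1,2]$ put
$Y(t)=(2-t)Y(1)$ and $Z=0$. This is a nonzero solution for $\xi=0$ and the
generator $f(t,z)=l(t)z(-1)$, where $l=0$ on $[0,1]$ and $l(t)=Y(1)/Z(t-1)$ on
$(1,2]$. Since $|l|^2\le e$, the Lipschitz condition holds.

\section{Uniqueness and the comparison principle}

Example 5 of \cite{DI} shows that comparison can fail at every time
$t\in(0,T)$. At time $0$ it does hold, and both this and uniqueness persist up to
the threshold of Theorem \ref{nonuni}.

\begin{thm}\label{uni}
Assume $\theta<\beta_p$. Let $(Y,Z)$ and $(\tilde Y,\tilde Z)$ in $\SH$ solve
\eqref{bsde} for data $(\xi,f)$ and $(\tilde\xi,\tilde f)$ satisfying
\textbf{(A1)}--\textbf{(A3)}.
\begin{itemize}
\item[(a)] If $\xi\le\tilde\xi$ and $f\le\tilde f$, then $Y(0)\le\tilde Y(0)$.
\item[(b)] If $\xi=\tilde\xi$ and $f=\tilde f$, then $(Y,Z)=(\tilde Y,\tilde Z)$.
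\end{itemize}
If $\theta>\beta_p$, both statements fail for suitable data.
\end{thm}

\begin{proof}
The last claim is Theorem \ref{nonuni}. In the rest of the proof $(Y,Z)$ stands
for the difference $(Y-\tilde Y,Z-\tilde Z)$, and $F,\Phi,G,A,\Delta$ refer to it.

(a) We have $F\le\Phi$ and $Y(T)\le0$. Lemma \ref{back} and \eqref{G} give
$$Y(0)\le G(0)\le(1-\varphi(T))|Y(0)|,$$
so $Y(0)\le0$.

(b) Now $|F|\le\Phi$ and $Y(T)=0$. By (a), $A(0)=0$. By Lemma \ref{back},
applied with both signs, $\Delta(s)=0$ a.s.\ for each $s$. Take $\delta$ from
Lemma \ref{forw} with $\eps=1/2$, suppose that $A(t)=0$ a.s., and put
$t'=(t+\delta)\wedge T$. By \eqref{f2} and continuity, almost surely
$$|N(s)|\le(\theta+\tfrac12)S(s)+\tfrac12N^*(s)\qquad\text{for all }s\in[t,t'].$$
Hence $N^*\le(2\theta+1)S$ on $[t,t']$. By the Dambis--Dubins--Schwarz theorem,
$N=B(S^2)$ for a Brownian motion $B$, possibly on an enlarged space. On
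$\{S(t')>0\}$ we thus have $|B(u)|\le(2\theta+1)\sqrt u$ for all small $u$. By
the law of the iterated logarithm this event is null. So $S(t')=0$, and
\eqref{f1} gives $A(t')=0$. By induction $A(T)=0$.
\end{proof}

For $p\le2$ the thresholds for existence and for uniqueness coincide. For $p>2$
there is an intermediate range $\kappa_p\le\theta<\beta_p$, in which every
equation has at most one solution in $\SH$ and some equations have none.

\medskip
\noindent\textbf{Example 3}\\
Let $p=4$, $\mu=0$ and $\nu=K\alpha$, with $\alpha$ uniform on $[-T,0]$. Then
$\theta^2=KT$ and $P_4=3M_4=x^4-6x^2+3$. Solutions in
$\mathbb S^4\times\mathbb H^4$ exist for all data if and only if $KT<3-\sqrt6$.
They are unique if $KT<3+\sqrt6$, and need not be unique if $KT>3+\sqrt6$.

\medskip
We do not decide whether uniqueness alone holds at the single value
$\theta=\beta_p$. This does not affect Theorem \ref{main}, since existence fails
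there by Theorem \ref{nonex}.

\begin{thebibliography}{99}

\bibitem{CN}
Cheridito, P., Nam, K. (2017) BSE's, BSDE's and fixed-point problems. Ann.
Probab. \textbf{45}, 3795--3828.

\bibitem{CDMZ}
Cordoni, F., Di Persio, L., Maticiuc, L., Z\u{a}linescu, A. (2020) A stochastic
approach to path-dependent nonlinear Kolmogorov equations via BSDEs with
time-delayed generators and applications to finance. Stochastic Process. Appl.
\textbf{130}, 1669--1712.

\bibitem{Da}
Davis, B. (1976) On the $L^p$ norms of stochastic integrals and other
martingales. Duke Math. J. \textbf{43}, 697--704.

\bibitem{DI}
Delong, {\L}., Imkeller, P. (2010) Backward stochastic differential equations
with time delayed generators -- results and counterexamples. Ann. Appl. Probab.
\textbf{20}, 1512--1536. Numbering as in arXiv:1005.4701.

\bibitem{DI2}
Delong, {\L}., Imkeller, P. (2010) On Malliavin's differentiability of BSDEs with
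time delayed generators driven by Brownian motions and Poisson random measures.
Stochastic Process. Appl. \textbf{120}, 1748--1775.

\bibitem{DGMZ}
Di Persio, L., Garbelli, M., Maticiuc, L., Z\u{a}linescu, A. (2024) Time-delayed
generalized BSDEs. Stochastic Process. Appl. \textbf{170}, 104277.

\bibitem{RRZ}
dos Reis, G., R\'eveillac, A., Zhang, J. (2011) FBSDEs with time delayed
generators: $L^p$-solutions, differentiability, representation formulas and path
regularity. Stochastic Process. Appl. \textbf{121}, 2114--2150.

\bibitem{GL}
Gy\H{o}ri, I., Ladas, G. (1991) \emph{Oscillation Theory of Delay Differential
Equations}. Clarendon Press.

\bibitem{HP}
Hu, Y., Peng, S. (1995) Solution of forward-backward stochastic differential
equations. Probab. Theory Related Fields \textbf{103}, 273--283.

\bibitem{LT}
Luo, P., Tangpi, L. (2015) BSDEs on finite and infinite horizon with time-delayed
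generators. arXiv:1509.01991.

\bibitem{No}
Novikov, A.A. (1971) On stopping times for a Wiener process. Theory Probab. Appl.
\textbf{16}, 449--456.

\bibitem{PP}
Pardoux, E., Peng, S. (1990) Adapted solution of a backward stochastic
differential equation. Systems Control Lett. \textbf{14}, 55--61.

\bibitem{ROA}
Ren, Y., Owo, J.M., Aman, A. (2021) $L^p$-solutions of backward stochastic
differential equations with time-delayed generators. arXiv:2110.00754.

\bibitem{Sh}
Shepp, L.A. (1967) A first passage problem for the Wiener process. Ann. Math.
Statist. \textbf{38}, 1912--1914.

\end{thebibliography}
\end{document}
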